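\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{sass}{Standing Assumption}

\begin{document}

\title{The shape of the Poisson stopping value by comparison with lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a diffusion $X$ may be stopped only at the events of a Poisson process of rate $\theta(X_t)$, and that stopping at time $\tau$ pays $e^{-\beta\tau}g(X_\tau)$. Hobson showed by coupling that, under suitable conditions, the value function $V_\theta$ inherits monotonicity, convexity and concavity from $\Psi=\frac{\theta g}{\beta+\theta}$. We deduce all three statements from one elementary observation: on any interval, a line which bounds $\Psi$ inside and bounds the value at the ends also bounds the value inside. The proof uses no coupling, no time-change and no regularity of the value function. It also shows that $\theta$ need not be monotone, that $g$ need not satisfy a growth condition, and that concavity requires no condition at infinity.
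\end{abstract}

\section{Introduction}\label{sec:intro}

An agent facing a classical optimal stopping problem may act at any moment. In the Poisson version, due to Dupuis and Wang~\cite{DupuisWang} for exponential Brownian motion and to Lempa~\cite{Lempa} for general diffusions, she must wait for an opportunity, and opportunities arrive as a Poisson process. We allow the arrival rate $\theta(X_t)$ to depend on the underlying diffusion $X$. Given a payoff $g\geq0$ and a discount rate $\beta>0$, the value function is
\begin{equation}\label{eq:V}
V_\theta(x)=\sup_{\tau\in\sT}\E^x\left[e^{-\beta\tau}g(X_\tau)\right],
\end{equation}
where $\sT$ consists of the stopping times which take their values among the arrival times $T_1,T_2,\ldots$. If only the first $n$ arrivals may be used then we denote the value by $V^{(n)}_\theta$, and we put $V_\theta^{(\infty)}=\lim_nV_\theta^{(n)}$. For constant rates, iterations of this kind are studied by Lange et al~\cite{LangeRalphStore} and, in great generality, by Lange and Ralph~\cite{LangeRalph}.

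In the classical problem an increasing payoff has an increasing value, and if $X$ is a martingale then a convex payoff has a convex value, see Hobson~\cite{Hobson98}. For \eqref{eq:V} both statements are false. Hobson~\cite{Hobson} discovered that the function which matters is
\[
\Psi(x)=\frac{\theta(x)g(x)}{\beta+\theta(x)}.
\]
His main result \cite[Theorems 4.5 and 4.8, Corollaries 5.3 and 5.4]{Hobson} says that $V^{(\infty)}_\theta$ is increasing if $\Psi$ and $\theta$ are increasing, and that $V_\theta^{(\infty)}$ is convex (concave) if $\Psi$ is convex (concave), $X$ is in natural scale and an integral test holds at infinite endpoints. A growth condition on $g$ then transfers these conclusions to $V_\theta$. The proof passes to a time-changed diffusion. It obtains monotonicity from a Doeblin coupling. For convexity it combines Kotani's martingale criterion~\cite{Kotani}, a coupling of three independent diffusions, and a separate argument along a sequence of exponential times.

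Our aim is a shorter proof, in which one principle does the work in all three cases. Running $X$ until either an opportunity arrives or an interval is left, we find that if a line lies above $\Psi$ on the interval and above the value at its ends, then it lies above the value throughout. There is a matching lower bound (Proposition~\ref{prop:compare}). Horizontal lines then give monotonicity, while supporting lines and chords give convexity and concavity. The integral test is needed only once, and we use it directly, without appeal to Kotani's theorem.

As a by-product the result becomes stronger (Theorem~\ref{thm:main}). Monotonicity of $\Psi$ suffices for monotonicity of $V_\theta$ whatever the shape of $\theta$. The concave case needs no integral test, and the growth condition on $g$ can be dropped throughout.

Several ingredients have a history. The representation in Lemma~\ref{lem:rep} is that of \cite[Lemma 4.2]{Hobson}, written in the original time scale, and the plan of proving $V^{(n)}_\theta\geq\Psi$ on the way to convexity is also taken from \cite{Hobson}. For the linear problem without stopping, Backhoff et al~\cite{BLU} have recently derived convexity from the analogous inequality and the resolvent equation, assuming a Lipschitz volatility. Our comparison is a maximum principle. It is in the spirit of the fact that diffusions do not create sign changes (Karlin~\cite{Karlin}, Evans and Williams~\cite{EvansWilliams}), and of the description of excessive functions by concavity (Dayanik and Karatzas~\cite{DayanikKaratzas}). Lemma~\ref{lem:jensen} contains a form of the sufficiency half of Kotani's criterion, proved with a Lyapunov function in the manner of Khasminskii~\cite{Khasminskii}; see Criens~\cite{Criens} for a related treatment. The contribution here is to apply comparison with lines directly to the non-linear stopping problem.

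Section~\ref{sec:eg} illustrates the result. In Section~\ref{sec:formulation} we state the assumptions and derive the recursion for $V^{(n)}_\theta$. The shape of $V^{(n)}_\theta$ is determined in Section~\ref{sec:Vn}, and in Section~\ref{sec:V} we let $n$ tend to infinity.

\section{An example and a counterexample}\label{sec:eg}

Both examples draw on Theorem~\ref{thm:main}, and neither is used in its proof.

\begin{eg}
Let $dX_t=\sigma X_tdB_t$ on $(0,\infty)$, with $\sigma^2>\beta$. Take $g(x)=x+x^2$ and $\theta(x)=\beta/x$. The arrival rate is decreasing. Moreover $\E^x[e^{-\beta t}X_t^2]=x^2e^{(\sigma^2-\beta)t}$, so the classical stopping problem has infinite value. Nevertheless $\Psi(x)=x$ is both convex and concave, and the theorem gives $V_\theta(x)=x$.
\end{eg}

\begin{eg}
The following is an explicit form of the counterexample suggested in \cite[Remark 4.7]{Hobson}. Let $X$ be the reciprocal of a three-dimensional Bessel process, so that $dX_t=X_t^2dB_t$. Take $\theta$ equal to a constant $\lambda>0$ and $g(x)=(1+\beta/\lambda)x$. Again $\Psi(x)=x$, and the concave case of the theorem gives $V_\theta=V_\theta^{(1)}$. Since $\E^x[X_t]/x$ is the probability that Brownian motion started at $1/x$ avoids zero up to time $t$,
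\[
V_\theta(x)=\int_0^\infty(\beta+\lambda)e^{-(\beta+\lambda)t}\,\E^x[X_t]\,dt
=x\left(1-e^{-\sqrt{2(\beta+\lambda)}/x}\right).
\]
This function is strictly concave. Thus the condition at infinity, which fails here, cannot be omitted from the convex case.
\end{eg}

\section{Problem formulation and first results}\label{sec:formulation}

\subsection{The setting}

Let $\sI\subseteq\R$ be an interval with endpoints $\ell<r$. Let $X$ be a regular diffusion on $\sI$ which in the interior solves
\[
dX_t=a(X_t)dB_t+b(X_t)dt.
\]
An endpoint belongs to $\sI$ exactly when $X$ can reach it in finite time, and in that case it is absorbing. We write $s$ for the scale function, and say that $X$ is in natural scale if $b=0$. The functions $g,\theta:\sI\to[0,\infty)$ are Borel, and $\beta>0$. The following assumptions are contained in the standing assumptions of \cite{Hobson}.

\begin{sass}\label{sass:1}
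On $(\ell,r)$ we have $a>0$, and $1/a^2$ and $b/a^2$ are locally integrable.
\end{sass}

\begin{sass}\label{sass:2}
On $(\ell,r)$ the function $\theta/a^2$ is locally integrable. At each endpoint $e$ which belongs to $\sI$ we have $\int_e\frac{|s(y)-s(e)|\theta(y)}{s'(y)a(y)^2}dy<\infty$.
\end{sass}

Put $A_t=\int_0^t\theta(X_u)du$. Opportunities to stop are the jump times $T_1,T_2,\ldots$ of $N_{A_t}$, where $N$ is a unit-rate Poisson process independent of $X$. If there are fewer than $n$ jumps then $T_n=\infty$. Stopping times refer to a filtration $(\sF_t)$ in which $(X_t,N_{A_t})$ is strong Markov, such as its augmented natural filtration. The class $\sT$ in \eqref{eq:V} consists of those with values in $\{T_1,T_2,\ldots\}\cup\{\infty\}$, and the reward at time $\infty$ is zero. For $V^{(n)}_\theta$ the supremum is over $\tau\in\sT$ with $\tau\leq T_n$, and $V^{(0)}_\theta=0$. Clearly $V_\theta^{(n)}$ increases with $n$.

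Values are allowed to be infinite, with $0\cdot\infty=0$. A function into $[0,\infty]$ is convex if it lies below each chord joining two points at which it is finite. The word increasing is used in the weak sense.

\subsection{First results}

The two lemmas in this section are routine. They correspond to \cite[Lemmas 4.1 and 4.2]{Hobson}, and we prove them for completeness.

\begin{lem}\label{lem:finite}
Almost surely, $A_t<\infty$ for all $t$. Hence $T_n\uparrow\infty$.
\end{lem}

\begin{proof}
This is clear if $X$ starts at an absorbing point. Otherwise take $p<x<q$ in $\sI$, and let $H$ be the exit time from $(p,q)$. The Green function formula \cite[Section VII.3]{RevuzYor} reads
\[
\E^x[A_H]=\int_p^q\frac{(s(x\wedge y)-s(p))(s(q)-s(x\vee y))}{s(q)-s(p)}\,\frac{2\theta(y)}{s'(y)a(y)^2}\,dy .
\]
The first factor is at most $(s(y)-s(p))\wedge(s(q)-s(y))$, so the integral is finite by Standing Assumption~\ref{sass:2}. Now let $[p,q]$ increase to $\sI$ along a sequence. The path on $[0,t]$ has compact range in $\sI$, so eventually either $H>t$ or $X$ is absorbed at time $H$. In both cases $A_t\leq A_H+t\theta(X_t)<\infty$.
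\end{proof}

Let $C_t=\beta t+A_t$ and let $S=\inf\{t:C_t\geq\xi\}$, where $\xi$ is a unit-rate exponential variable independent of $X$. Then $S$ is finite, and given $X$ it has law $e^{-C_t}dC_t$. One may think of $S$ as the first time at which either an opportunity arrives or the process is killed at rate $\beta$. Set $\kappa=\frac{\theta}{\beta+\theta}$, so that $0\leq\kappa\leq1$ and $\Psi=\kappa g$.

\begin{lem}\label{lem:rep}
For $n\geq0$ let $f_n=\Psi\vee(\kappa V^{(n)}_\theta)$. Then
\begin{equation}\label{eq:rep}
V^{(n+1)}_\theta(x)=\E^x\left[\int_0^\infty f_n(X_t)e^{-C_t}dC_t\right]=\E^x[f_n(X_S)].
\end{equation}
In particular, at an absorbing endpoint $e$ we have $V_\theta^{(n)}(e)=\Psi(e)$ for every $n\geq1$.
\end{lem}

\begin{proof}
Define $v_0=0$ and $v_{n+1}(x)=\E^x[e^{-\beta T_1}(g\vee v_n)(X_{T_1})]$. By the strong Markov property the variables $Z_k=e^{-\beta T_k}(g\vee v_{n-k})(X_{T_k})$, $1\leq k\leq n$, satisfy
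\[
Z_n=e^{-\beta T_n}g(X_{T_n}),\qquad Z_k=e^{-\beta T_k}g(X_{T_k})\vee\E^x[Z_{k+1}|\sF_{T_k}]\quad(k<n).
\]
This is backward induction for the problem with $n$ opportunities, so $V_\theta^{(n)}(x)=\E^x[Z_1]=v_n(x)$. Given $X$, the time $T_1$ has density $\theta(X_t)e^{-A_t}$ on $[0,\infty)$. Since $\theta(X_t)dt=\kappa(X_t)dC_t$, the definition of $v_{n+1}$ becomes \eqref{eq:rep}. At an absorbing point \eqref{eq:rep} says that $V_\theta^{(n+1)}(e)=f_n(e)$, and the last claim follows by induction.
\end{proof}

\section{Monotonicity and convexity of $V^{(n)}_\theta$}\label{sec:Vn}

Throughout this section $n\geq1$ is fixed and $U=V_\theta^{(n)}$. By a \emph{line} we mean a constant function or, when $X$ is in natural scale, any affine function.

Let $J$ be a relatively open subinterval of $\sI$, and let $\partial J$ be its boundary in $\sI$. The case $J=\sI$, $\partial J=\emptyset$ is allowed. Let $x\in J$ and $H=\inf\{t:X_t\notin J\}$. Splitting the integral in \eqref{eq:rep} at $H$ and using the strong Markov property, we have for all $k\geq0$
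\begin{equation}\label{eq:split}
V_\theta^{(k+1)}(x)=\E^x\left[f_k(X_S)I_{\{S<H\}}+V_\theta^{(k+1)}(X_H)I_{\{H\leq S\}}\right].
\end{equation}
If $h$ is a line then $h(X)$ is a continuous local martingale, and it remains one when $\xi$ is revealed at time zero. Optional stopping and Fatou's lemma therefore give
\begin{align}
\E^x[h(X_{S\wedge H})]&\leq h(x)\qquad\mbox{if $h$ is bounded below on $J$},\label{eq:super}\\
\E^x[h(X_{S\wedge H})]&\geq h(x)\qquad\mbox{if $h$ is bounded above on $J$}.\label{eq:sub}
\end{align}

\begin{prop}[Comparison with lines]\label{prop:compare}
Let $h$ be a line.
\begin{enumerate}
\item[(a)] If $\Psi\leq h$ on $J$ and $U\leq h$ on $\partial J$, then $U\leq h$ on $J$.
\item[(b)] If $\Psi\geq h$ on $J$ and $U\geq h$ on $\partial J$, and $h$ is bounded above on $J$, then $U\geq h$ on $J$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $J$ we have $V_\theta^{(0)}=0\leq\Psi\leq h$, so in particular \eqref{eq:super} applies. Suppose that $k<n$ and $V_\theta^{(k)}\leq h$ on $J$. Then $f_k\leq h$ on $J$ because $\kappa\leq1$, while $V_\theta^{(k+1)}\leq U\leq h$ on $\partial J$. By \eqref{eq:split} and \eqref{eq:super}, $V_\theta^{(k+1)}(x)\leq\E^x[h(X_{S\wedge H})]\leq h(x)$ for $x\in J$. The claim follows by induction.

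(b) On $J$ we have $f_{n-1}\geq\Psi\geq h$. By \eqref{eq:split} and \eqref{eq:sub}, $U(x)\geq\E^x[h(X_{S\wedge H})]\geq h(x)$.
\end{proof}

\begin{thm}\label{thm:inc}
If $\Psi$ is increasing then so is $U$.
\end{thm}

\begin{proof}
Suppose instead that $x<y$ and $U(x)>c>U(y)$. Let $z$ be the supremum of the set $\{x\}\cup\{u\in[x,y]:\Psi(u)\leq c\}$.

If $U(z)\leq c$ then $z>x$, and so $\Psi\leq c$ on $J=\sI\cap(-\infty,z)$. Proposition~\ref{prop:compare}(a) with $h=c$ gives $U(x)\leq c$. If $U(z)\geq c$ then $z<y$, and so $\Psi\geq c$ on $J=\sI\cap(z,\infty)$. Proposition~\ref{prop:compare}(b) gives $U(y)\geq c$. Either way we have a contradiction.
\end{proof}

\begin{thm}\label{thm:concave}
If $X$ is in natural scale and $\Psi$ is concave, then $U$ is concave and $U\leq\Psi$.
\end{thm}

\begin{proof}
At an interior point $x$ choose a line $h\geq\Psi$ with $h(x)=\Psi(x)$. Proposition~\ref{prop:compare}(a) with $J=\sI$ gives $U(x)\leq\Psi(x)$. At absorbing endpoints $U=\Psi$ by Lemma~\ref{lem:rep}.

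Now let $p<q$ lie in $\sI$, and let $h$ be the line which agrees with $U$ at $p$ and $q$. Then $\Psi\geq h$ at $p$ and $q$, and hence on $(p,q)$ by concavity. Proposition~\ref{prop:compare}(b) gives $U\geq h$ on $(p,q)$.
\end{proof}

The convex case is the mirror image of this argument, except that a supporting line of $\Psi$ need not be bounded above. This is the purpose of the integral test of \cite{Hobson}:
\begin{equation}\label{eq:K}
\int_e\frac{|y|(\beta+\theta(y))}{a(y)^2}\,dy=\infty\qquad\mbox{at each infinite endpoint $e$ of $\sI$.}
\end{equation}

\begin{lem}\label{lem:jensen}
If $X$ is in natural scale, \eqref{eq:K} holds and $\Psi$ is convex, then $U\geq\Psi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rep} we need only consider an interior point $x$. Choose a line $h\leq\Psi$ with $h(x)=\Psi(x)$. If $h$ is bounded above on $\sI$, apply Proposition~\ref{prop:compare}(b) with $J=\sI$. Otherwise, by symmetry, we may assume that $r=\infty$ and $h$ is increasing. Let $H_z$ be the hitting time of $z>x$. Using \eqref{eq:sub} with $J=\sI\cap(-\infty,z)$, and then $f_{n-1}\geq\Psi\geq h\vee0$ together with \eqref{eq:rep},
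\[
\Psi(x)\leq\E^x[h(X_{S\wedge H_z})]\leq U(x)+h(z)\Prob^x(H_z\leq S).
\]
It remains to show that $z\Prob^x(H_z\leq S)\to0$ as $z\uparrow\infty$.

Let $F$ be the $C^1$ function which equals a constant $K>0$ on $(-\infty,x]$ and satisfies
\[
F'(y)=2\int_x^y(u-x)\frac{\beta+\theta(u)}{a(u)^2}\,du,\qquad y\geq x.
\]
By \eqref{eq:K}, $F'(y)\to\infty$ and so $F(y)/y\to\infty$ as $y\uparrow\infty$. Hence we can fix $K$ so large that $F(y)\geq(y-x)^+$ for all $y$. It\^o's formula holds for functions with a locally absolutely continuous derivative \cite[Section 3.7]{KaratzasShreve}, and yields
\[
d\left(e^{-C_t}F(X_t)\right)=e^{-C_t}F'(X_t)dX_t-e^{-C_t}\left\{F(X_t)-(X_t-x)^+\right\}dC_t.
\]
Thus $e^{-C}F(X)$ is a non-negative local supermartingale started at $K$, and
\[
\Prob^x(H_z\leq S)=\E^x\left[e^{-C_{H_z}}I_{\{H_z<\infty\}}\right]\leq\frac{K}{F(z)}=o(1/z).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:convex}
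If $X$ is in natural scale, \eqref{eq:K} holds and $\Psi$ is convex, then $U$ is convex.
\end{thm}

\begin{proof}
Let $p<q$ be points of $\sI$ at which $U$ is finite, and let $h$ be the line which agrees with $U$ there. By Lemma~\ref{lem:jensen}, $\Psi\leq h$ at $p$ and $q$, and hence on $(p,q)$ by convexity. Proposition~\ref{prop:compare}(a) gives $U\leq h$ on $(p,q)$.
\end{proof}

\section{Monotonicity and convexity of $V_\theta$}\label{sec:V}

Because the reward is non-negative, no growth condition is needed in order to pass to the limit.

\begin{prop}\label{prop:limit}
We have $V_\theta=V_\theta^{(\infty)}$.
\end{prop}

\begin{proof}
Clearly $V_\theta^{(\infty)}\leq V_\theta$. If $\tau\in\sT$ then $\tau\wedge T_n$ is admissible for $V_\theta^{(n)}$, so
\[
\E^x\left[e^{-\beta\tau}g(X_\tau)I_{\{\tau\leq T_n\}}\right]\leq V_\theta^{(n)}(x).
\]
Since $T_n\uparrow\infty$ by Lemma~\ref{lem:finite}, monotone convergence gives $\E^x[e^{-\beta\tau}g(X_\tau)]\leq V_\theta^{(\infty)}(x)$. Now take the supremum over $\tau$.
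\end{proof}

\begin{thm}\label{thm:main}
Under Standing Assumptions~\ref{sass:1} and~\ref{sass:2}, the following statements hold for $V_\theta=V_\theta^{(\infty)}$, and also with $V_\theta^{(n)}$ in place of $V_\theta$ for each $n\geq1$.
\begin{enumerate}
\item[(i)] If $\Psi$ is increasing, then $V_\theta$ is increasing.
\item[(ii)] If $X$ is in natural scale, \eqref{eq:K} holds and $\Psi$ is convex, then $V_\theta$ is convex and $V_\theta\geq\Psi$.
\item[(iii)] If $X$ is in natural scale and $\Psi$ is concave, then $V_\theta$ is concave and $V_\theta=V_\theta^{(1)}\leq\Psi$.
\end{enumerate}
\end{thm}

\begin{proof}
For finite $n$ use Theorems~\ref{thm:inc}, \ref{thm:concave} and~\ref{thm:convex} and Lemma~\ref{lem:jensen}. In case (iii) the bound $V_\theta^{(n)}\leq\Psi$ gives $f_n=\Psi$, so that $V_\theta^{(n+1)}=V_\theta^{(1)}$ by \eqref{eq:rep}. All these properties survive increasing pointwise limits, and Proposition~\ref{prop:limit} identifies the limit as $V_\theta$.
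\end{proof}

\end{document}
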